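\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ric}{\textnormal{Ric}}
\newcommand{\Rm}{\textnormal{Rm}}
\newcommand{\Vol}{\textnormal{Vol}}
\newcommand{\Var}{\textnormal{Var}}
\newcommand{\Di}{\textnormal{div}}
\newcommand{\tr}{\textnormal{tr}}
\newcommand{\ind}{\textnormal{ess-index}}

\begin{document}

\title[Einstein shrinkers of large density]{Instability of Einstein shrinkers of large density and ancient Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

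\begin{abstract}
We bound the Morse index of Perelman's entropy at a positive Einstein manifold from below by its volume. If an $n$-dimensional Einstein shrinker is not the round sphere and its volume is $\theta$ times that of the sphere, then its essential index exceeds $\frac14(2\theta-1)(n-3)$. No curvature bound or symmetry is assumed. The threshold $\frac12$ and the linear growth in $n$ are both optimal.

We give two applications. First, in every dimension, round spheres are the only linearly stable Einstein shrinkers with Gaussian density above $2/e$. Second, every other Einstein shrinker in this range is the backward limit of a family of ancient Ricci flows with more than $\frac{n-3}{6}$ parameters. The proofs rest on a reverse Lichnerowicz inequality, whose borderline case is the real projective space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stability of Ricci flow singularities}
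Finite-time singularities of a closed Ricci flow $\partial_tg=-2\Ric$ are modelled on gradient shrinking solitons (shrinkers), possibly with a singular set \cite{Per,Bam}. We normalize a shrinker $(M^n,\bar g,f)$ by
\[\Ric+\nabla^2f=\tfrac12\bar g,\qquad R+|\nabla f|^2=f.\]
Its \textbf{Gaussian density} is $\Theta=(4\pi)^{-n/2}\int_Me^{-f}\,d\Vol$, and $\log\Theta$ is Perelman's $\nu$-entropy \cite{CHI}. Since the entropy is monotone along the flow, a flow with large initial entropy can only form singularities of large density. The densities $\Theta_n$ of the round spheres satisfy
\begin{equation}\label{eq:spheres}
\tfrac2e=\Theta_2<\Theta_3<\Theta_4=\tfrac{6}{e^2}<\cdots<\lim_{n\to\infty}\Theta_n=\sqrt{\tfrac2e},
\end{equation}
see \cite{CHI} and \cite[Section 2]{BW}. So the round cylinders $\Sp^n\times\R^k$ all have density at least $2/e$.

The dynamics near a shrinker is governed by the operator
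\[L=\Delta_f+2\Rm*\]
on symmetric 2-tensors. Following Choi--Lai \cite{CL}, an eigentensor is called \textit{essential} if it lies in the kernel of $\Di_f$, and \textit{unstable} if its eigenvalue is positive. The dimension of the span of the essential unstable eigentensors is denoted by $\ind(L)$. On a compact shrinker $\Ric$ is always one of them. The shrinker is \textbf{linearly stable}, that is $D^2\nu\le0$, exactly when $\ind(L)=1$; see Appendix \ref{app:second}.

In mean curvature flow, Colding--Minicozzi \cite{CM} showed that the smooth stable shrinking hypersurfaces are round spheres and cylinders. Colding--Ilmanen--Minicozzi--White \cite{CIMW} built on this to prove that the sphere has the least entropy among closed shrinkers. In Ricci flow the first statement is false: there are other stable symmetric spaces \cite{CH}, and the blowdown shrinker of Feldman--Ilmanen--Knopf is dynamically stable \cite{KO}. The analog of the second statement is a conjecture of B.~Wang \cite[Conjecture 9.3]{Wang}, which says that $\Sp^n$ maximizes $\nu$ among closed manifolds. It is known for $n\le3$, see Buzano--Wang \cite{BW}.

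One would like to know whether the picture from mean curvature flow is restored at large density, namely whether every stable non-flat singularity model with $\Theta>2/e$ is a round sphere or cylinder. We fall short of this statement, and we do not prove Wang's conjecture. What we prove is the case of \textit{Einstein} shrinkers and their products with Euclidean spaces, in all dimensions. Other shrinkers, including Ricci-flat cones, are not covered.

For an Einstein shrinker $\Ric=\frac12\bar g$ we have $f=\frac n2$. So the number
\[\theta:=\frac{\Theta}{\Theta_n}\in(0,1]\]
is the ratio of its volume to that of the round sphere with the same Einstein constant. All manifolds in this paper are connected. Our main result is the following index estimate.

\begin{theorem}[Index estimate]\label{t:index}
Let $(M^n,\bar g)$, $n\ge4$, be a compact Einstein shrinker which is not the round sphere. Then
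\[\ind(L)>\frac{(2\theta-1)(n-3)}{4}.\]
In particular, if $\bar g$ is linearly stable, then $\theta<\frac12+\frac{2}{n-3}$.
\end{theorem}

The constant $\frac12$ cannot be lowered, because $\mathbb{RP}^n$ is linearly stable and has $\theta=\frac12$. The growth in $n$ cannot be improved either. The products $\Sp^p\times\Sp^q$ with $p,q\ge3$ have $\ind(L)=n+4$, and their $\theta$ tends to $\sqrt{2/e}$ as $p,q\to\infty$ (Remark \ref{r:examples}). We do not claim that the factor $\frac14$ is optimal.

Stability of Einstein shrinkers has mostly been decided example by example, by computing spectra on spaces with many symmetries or with special structures; see \cite{CH,LT} and the survey \cite{SS}. Gap theorems such as Yokota's \cite{Yok} apply without symmetry, but only when the density is close to the Euclidean value. Theorem \ref{t:index} needs no structure, and in high dimensions it applies to almost the whole range $\theta>\frac12$.

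\subsection{Classification and ancient Ricci flows}
The first application is a classification in all dimensions. On a cylinder $N\times\R^k$, the tensors $\Ric$ and $x^a\Ric$, $a=1,\dots,k$, are essential unstable eigentensors which are present for every $N$. We call the cylinder \textit{linearly unstable} if it has an essential unstable eigentensor orthogonal to all of them.

\begin{theorem}[Classification]\label{t:class}
Let $(N,\bar g)$ be a compact Einstein shrinker of any dimension with $\Theta>2/e$. Then $N$ is linearly stable if and only if it is a round sphere. If it is not round, then $N\times\R^k$ is linearly unstable for every $k\ge0$.
\end{theorem}

Note that $N\times\R^k$ has the same density as $N$. These cylinders are the ones for which uniqueness of tangent flows was recently established by Li \cite{Li2}.

Choi--Lai \cite[Theorem 1.3]{CL} proved that every compact Einstein shrinker admits an $\ind(L)$-parameter family of pairwise different ancient rescaled Ricci flows converging to it exponentially as $\tau\to-\infty$. They also classified the ancient flows when the shrinker is integrable, and Li \cite{Li1} studied the slowly converging ones. These results leave open how large the index is. Our second application bounds it from below at large density.

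\begin{cor}[Ancient flows]\label{c:ancient}
Let $(M^n,\bar g)$ be a compact Einstein shrinker with $\Theta>2/e$ which is not the round sphere. Then $\bar g$ is not a local maximum of $\nu$. Moreover, it is the exponential backward limit of an $I$-parameter family of pairwise different ancient rescaled Ricci flows, where $I\ge2$ and $I>\frac{n-3}{6}$.
\end{cor}

As in \cite{CL}, the flows here are not identified under isometries, dilations or time-shiftings.

\subsection{A reverse Lichnerowicz inequality}
Cao--Hamilton--Ilmanen \cite{CHI} observed that on a non-round Einstein manifold with $\Ric=(n-1)g$, each Laplace eigenvalue in $(0,2(n-1))$ gives an unstable direction. So our task is to produce many such eigenvalues from the volume alone. This part only uses a lower Ricci bound.

\begin{theorem}[Small eigenvalues]\label{t:eigen}
Let $(M^n,g)$, $n\ge2$, be closed with $\Ric\ge(n-1)g$ and $\Vol(M)=\theta\,\Vol(\Sp^n(1))$. Let $0<\sigma_1\le\sigma_2\le\cdots$ be the positive eigenvalues of $-\Delta$. Then for every $\Lambda>0$,
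\begin{equation}\label{eq:sum}
\sum_{\sigma_j<\Lambda}\Big(\frac{\Lambda}{\sigma_j}-1\Big)\ \ge\ \frac14\Big(\theta\,(3\Lambda-4n)-\frac{(n+3)\Lambda}{2(n+1)}\Big).
\end{equation}
In particular, at least $\frac14(2\theta-1)n$ of the $\sigma_j$ are smaller than $2(n+1)$. If $\theta\ge\frac12$, then $\sigma_1\le2(n+1)$, with equality if and only if $M$ is the round $\mathbb{RP}^n$.
\end{theorem}

Equivalently, if $\theta>\frac12$, then the cone over $M$ carries at least $\frac14(2\theta-1)n$ independent homogeneous harmonic functions with degree in $(0,2)$. The cone $\R^{n+1}/\mathbb Z_2$ carries none. By the work of Colding \cite{Col} and Petersen \cite{Pet}, there are $n+1$ eigenvalues close to $n$ when $\theta$ is sufficiently close to $1$, depending on $n$. Theorem \ref{t:eigen} is weaker in that regime, but it holds down to the sharp value $\theta=\frac12$.

\textit{Challenges of Theorem \ref{t:index}}:
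The Lichnerowicz bound is $\sigma_1\ge n$, and we need eigenvalues below $2(n-1)$. So we cannot afford to lose a factor of two. The classical upper bounds use test functions with disjoint supports, as in Cheng \cite{Che}. However, $\theta>\frac12$ only guarantees two disjoint balls of radius $\frac\pi4$, and these give a bound of order $n^2$. We therefore work with test functions whose supports overlap, and find another way to show that they are independent.

\textit{Outline of Theorem \ref{t:eigen}}:
For each $p\in M$ we take $u_p=(\cos d(p,\cdot))_+^2$. Up to an additive constant, this is the first non-constant radial Neumann eigenfunction of the hemisphere, extended by a constant and transplanted to $M$. The transplantation is Cheng's \cite{Che}, and the use of a Neumann eigenfunction is borrowed from Weinberger \cite{Wei}. The Laplacian comparison controls the energy of $u_p$, and Bishop's inequality controls its mean. When $\theta>\frac12$, together they force a definite part of $u_p$ to lie in the low eigenspaces.

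Next, we average over $p$, in the spirit of Kr\"oger \cite{Krg}. The key observation is that a single eigenfunction can only account for an $O(1/n)$ fraction of this average. Indeed, moving $p$ in a unit direction $e$ changes $d(p,q)$ at the rate $-\langle v,e\rangle$, where $v$ is the direction from $p$ to $q$, and $\langle v,e\rangle^2$ has mean $\frac1n$. Since $u_p(q)$ is symmetric in $p$ and $q$, this bounds the coefficient of each eigenfunction. So there must be on the order of $n$ low eigenfunctions.

\section{Eigenfunctions and eigentensors}\label{s:tensors}
In this section, we reduce the index estimate to a count of Laplace eigenvalues. The construction is due to Cao--Hamilton--Ilmanen \cite{CHI}, see also \cite{CH,Kro}. We include the short proof in our normalization.

We use the Lichnerowicz--Obata theorem \cite{Oba}: if $M$ is closed and $\Ric\ge(n-1)g$, then $\sigma_1\ge n$, with equality only for the unit sphere.

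\begin{lemma}\label{l:tensors}
Let $(M^n,\bar g)$ be a compact Einstein shrinker which is not the round sphere. Let $\mathcal N$ be the number of eigenvalues of $-\Delta_{\bar g}$ in $(0,1)$, counted with multiplicity. Then there are $\mathcal N$ linearly independent essential unstable eigentensors whose traces have mean zero. In particular,
\[\ind(L)\ge \mathcal N+1.\]
\end{lemma}

\begin{proof}
Suppose $\Delta u=-\kappa u$ with $0<\kappa<1$, and let
\[h_u=(\tfrac12-\kappa)\,u\,\bar g-\nabla^2u.\]
By the Ricci identity we have $\Di\,\nabla^2u=d\Delta u+\Ric(\nabla u)=(\frac12-\kappa)\,du$. So $\Di\,h_u=0$.

Since $\Rm*\bar g=\Ric=\frac12\bar g$, we have $L(u\bar g)=(1-\kappa)u\bar g$. Moreover, $L-1$ is the Lichnerowicz Laplacian, and on an Einstein manifold it satisfies $(L-1)\nabla^2u=\nabla^2\Delta u$. Hence $Lh_u=(1-\kappa)h_u$.

Lastly, we compute
\[\tr\,h_u=\big(\tfrac n2-(n-1)\kappa\big)u.\]
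The coefficient is non-zero, because $\kappa>\frac{n}{2(n-1)}$ by the Lichnerowicz--Obata theorem. So orthogonal eigenfunctions give tensors with non-zero orthogonal traces of mean zero. Since $\Ric$ has non-zero constant trace, it is independent of them.
\end{proof}

The metric $g=\frac{1}{2(n-1)}\bar g$ satisfies $\Ric=(n-1)g$, and $\mathcal N$ is the number of its eigenvalues $\sigma_j<2(n-1)$.

\section{Volume comparison and test functions}\label{s:test}
In Sections \ref{s:test} and \ref{s:count}, we fix a closed manifold $(M^n,g)$ with $\Ric\ge(n-1)g$ and $\Vol(M)=\theta\,\Vol(\Sp^n(1))$. The main result in this section is Proposition \ref{p:form}, which estimates the Rayleigh quotient of a radial test function.

Let $m$ be the volume measure normalized to have mass one. The norm $\|\cdot\|$ and the variance $\Var$ are taken with respect to $m$. Let $\omega$ be the probability measure on $[0,\pi]$ proportional to $\sin^{n-1}r\,dr$. Then
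\begin{equation}\label{eq:moments}
\int\cos r\,d\omega=0,\qquad\int\cos^2r\,d\omega=\frac1{n+1},\qquad\int\cos^4r\,d\omega=\frac{3}{(n+1)(n+3)}.
\end{equation}
Fix $p\in M$, and let $r=d(p,\cdot)$. For $q\ne p$ outside the cut locus of $p$, let $v(q)$ be the initial unit vector of the minimizing geodesic from $p$ to $q$. We write $dv$ for the uniform probability measure on the unit sphere of $T_pM$. First, we recall three standard comparison inequalities.

\begin{lemma}\label{l:comparison}
The following hold.
\begin{enumerate}
\item For every Borel function $F(r,v)\ge0$, we have $\int_MF(r,v)\,dm\le\theta^{-1}\iint F\,dv\,d\omega$.
\item For every non-increasing function $F(r)\ge0$, we have $\int_MF(r)\,dm\ge\int F\,d\omega$.
\item For every Lipschitz function $\eta\ge0$, we have
\[\int_M\langle\nabla\cos r,\nabla\eta\rangle\,dm\le n\int_M\eta\cos r\,dm.\]
\end{enumerate}
\end{lemma}

\begin{proof}
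Let $J(r,v)$ be the volume density in polar coordinates, defined up to the cut distance $c(v)\le\pi$. The Laplacian comparison says $\partial_rJ\le(n-1)\cot r\cdot J$. So $J\le\sin^{n-1}r$, which gives (1).

The Bishop--Gromov inequality gives $m(B(p,\rho))\ge\omega([0,\rho])$ for all $\rho\le\pi$. Integrating over the level sets of $F$, we obtain (2).

For (3), we integrate by parts along each ray. The boundary term at $c(v)$ is non-positive, so
\[\int_0^{c(v)}(-\sin r)\,\partial_r\eta\,J\,dr\le\int_0^{c(v)}\eta\,(\cos r\,J+\sin r\,\partial_rJ)\,dr\le n\int_0^{c(v)}\eta\cos r\,J\,dr.\qedhere\]
\end{proof}

For $s\in[0,1)$, we define
\[y=(\cos r+s)_+,\qquad M_k=\int_My^k\,dm>0.\]
We will take $s=0$ everywhere except in Appendix \ref{app:low}. On $\{y>0\}$, almost everywhere,
\begin{equation}\label{eq:grad}
|\nabla y|^2=\sin^2r=1-s^2+2sy-y^2.
\end{equation}

\begin{lemma}\label{l:recursion}
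For every integer $k\ge2$, we have
\[(n+k)M_{k+1}\ge(n+2k)\,s\,M_k+k(1-s^2)M_{k-1}.\]
\end{lemma}

\begin{proof}
Take $\eta=y^k$ in Lemma \ref{l:comparison}(3). By \eqref{eq:grad} this gives
\[k\big((1-s^2)M_{k-1}+2sM_k-M_{k+1}\big)\le n\,(M_{k+1}-sM_k).\qedhere\]
\end{proof}

For $\Lambda>0$ and a Lipschitz function $u$, we consider the quadratic form
\[Q_\Lambda(u)=\Lambda\,\Var(u)-\int_M|\nabla u|^2\,dm.\]
By \eqref{eq:grad}, we have
\begin{equation}\label{eq:Q}
Q_\Lambda(y^2)=(\Lambda+4)M_4-8sM_3-4(1-s^2)M_2-\Lambda M_2^2.
\end{equation}

\begin{prop}\label{p:form}
Let $u_p=(\cos d(p,\cdot))_+^2$ and $A_p=\int_Mu_p\,dm$. Then
\begin{equation}\label{eq:A}
\frac{1}{2(n+1)}\le A_p\le\frac{1}{2\theta(n+1)},
\end{equation}
and for every $\Lambda>0$,
\begin{equation}\label{eq:Qlower}
Q_\Lambda(u_p)\ge A_p\Big(\frac{3\Lambda-4n}{n+3}-\Lambda A_p\Big).
\end{equation}
\end{prop}

\begin{proof}
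By \eqref{eq:moments} and symmetry we have $\int(\cos r)_+^2\,d\omega=\frac{1}{2(n+1)}$. So \eqref{eq:A} follows from Lemma \ref{l:comparison}(1) and (2).

Next, take $s=0$, so that $u_p=y^2$ and $A_p=M_2$. Lemma \ref{l:recursion} with $k=3$ gives $(n+3)M_4\ge3A_p$. Substituting this into \eqref{eq:Q}, we obtain
\[Q_\Lambda(u_p)\ge\Big(\frac{3(\Lambda+4)}{n+3}-4\Big)A_p-\Lambda A_p^2,\]
which is \eqref{eq:Qlower}.
\end{proof}

\section{Counting small eigenvalues}\label{s:count}
In this section, we prove Theorem \ref{t:eigen}. Let $\{\varphi_j\}_{j\ge1}$ be $L^2(m)$-orthonormal eigenfunctions with eigenvalues $\sigma_j$. We define an operator $K$ on $L^2(m)$ by
\[K\psi(p)=\int_Mu_p(q)\,\psi(q)\,dm(q).\]
Since $u_p(q)=u_q(p)$, it is self-adjoint. The following lemma is where we gain the factor $n$.

\begin{lemma}\label{l:gradient}
For every $\psi\in L^2(m)$, the function $K\psi$ is Lipschitz, and almost everywhere
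\[|\nabla K\psi|^2\le G\,\|\psi\|^2,\qquad\textnormal{where}\quad G=\frac{2}{\theta(n+1)(n+3)}.\]
\end{lemma}

\begin{proof}
The kernel is Lipschitz in $p$ uniformly in $q$, so $K\psi$ is Lipschitz. Fix $p$ and a unit vector $e\in T_pM$. If $q\neq p$ is outside the cut locus of $p$, then $d(\cdot,q)$ is smooth near $p$, and its derivative in the direction $e$ is $-\langle v(q),e\rangle$. So by dominated convergence,
\[\nabla_eK\psi(p)=\int_M2(\cos r)_+\sin r\,\langle v,e\rangle\,\psi\,dm.\]
We apply the Cauchy--Schwarz inequality and Lemma \ref{l:comparison}(1). Since $\int\langle v,e\rangle^2\,dv=\frac1n$, we get
\[|\nabla_eK\psi(p)|^2\le\frac{\|\psi\|^2}{\theta n}\int4(\cos r)_+^2\sin^2r\,d\omega.\]
By \eqref{eq:moments}, the last integral equals
\[2\Big(\frac1{n+1}-\frac{3}{(n+1)(n+3)}\Big)=\frac{2n}{(n+1)(n+3)}.\]
This proves the lemma, since $e$ is arbitrary.
\end{proof}

\begin{cor}\label{c:coefficient}
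For every $j\ge1$, we have $\|K\varphi_j\|^2\le G/\sigma_j$.
\end{cor}

\begin{proof}
Let $\psi=K\varphi_j$. Since $K$ is self-adjoint, $\int_M\varphi_j\,K\psi\,dm=\|\psi\|^2$. Expanding $K\psi$ in eigenfunctions and using Lemma \ref{l:gradient}, we obtain
\[\sigma_j\|\psi\|^4\le\int_M|\nabla K\psi|^2\,dm\le G\,\|\psi\|^2.\qedhere\]
\end{proof}

Now we prove Theorem \ref{t:eigen}:

\begin{proof}[Proof of Theorem \ref{t:eigen}]
Let
\[c=\frac{3\Lambda-4n}{n+3}-\frac{\Lambda}{2\theta(n+1)}.\]
The right-hand side of \eqref{eq:sum} equals $\frac14\theta(n+3)c$, so we may assume $c>0$. Then Proposition \ref{p:form} implies that for every $p\in M$,
\[Q_\Lambda(u_p)\ge cA_p\ge\frac{c}{2(n+1)}.\]
On the other hand, the coefficient of $\varphi_j$ in $u_p$ is $K\varphi_j(p)$. Hence
\[Q_\Lambda(u_p)=\sum_{j\ge1}(\Lambda-\sigma_j)\,K\varphi_j(p)^2\le\sum_{\sigma_j<\Lambda}(\Lambda-\sigma_j)\,K\varphi_j(p)^2.\]
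Integrating in $p$ and using Corollary \ref{c:coefficient}, we obtain
\[\frac{c}{2(n+1)}\le G\sum_{\sigma_j<\Lambda}\Big(\frac{\Lambda}{\sigma_j}-1\Big).\]
This is \eqref{eq:sum}.

Next, take $\Lambda=2(n+1)$. The right-hand side of \eqref{eq:sum} becomes $\frac14(2\theta-1)(n+3)$. Since $\sigma_j\ge n$, each term on the left is at most $\frac{n+2}{n}$. So there are at least $\frac14(2\theta-1)n$ terms.

Lastly, suppose $\theta\ge\frac12$ and $\sigma_1\ge2(n+1)$. The count above forces $\theta=\frac12$. For every $p$, \eqref{eq:Qlower} gives
\[0\ge Q_{2(n+1)}(u_p)\ge2A_p\big(1-(n+1)A_p\big).\]
So $A_p\ge\frac1{n+1}$, and the upper bound in \eqref{eq:A} is an equality. This means that $B(p,\frac\pi2)$ has the volume of the unit hemisphere. By the equality case of Bishop's inequality, $M$ has constant curvature $1$. Since $\theta=\frac12$, it is the quotient of $\Sp^n$ by a fixed-point-free isometric involution, which must be the antipodal map. Conversely, $\mathbb{RP}^n$ has $\sigma_1=2(n+1)$.
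\end{proof}

\section{Index estimate and classification}\label{s:proofs}
In this section, we apply Theorem \ref{t:eigen} to Einstein shrinkers and prove the remaining results. Recall that $\mathcal N$ is the number of eigenvalues $\sigma_j<2(n-1)$ of the metric $g=\frac1{2(n-1)}\bar g$.

\begin{proof}[Proof of Theorem \ref{t:index}]
Take $\Lambda=2(n-1)$ in \eqref{eq:sum}. Since $\sigma_j\ge n$, each term on the left is less than $1$. Using $(n-1)(n+3)<(n+1)^2$, we obtain
\begin{equation}\label{eq:N}
\mathcal N\ge\frac14\Big(2\theta(n-3)-\frac{(n-1)(n+3)}{n+1}\Big)>\frac{(2\theta-1)(n-3)}{4}-1.
\end{equation}
The index estimate follows from Lemma \ref{l:tensors}. The last assertion is the case $\ind(L)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
The round sphere is linearly stable \cite{CHI}. So assume that $N^n$ is not the round sphere and $\Theta>2/e$.

If $n\le3$, then $N$ is a non-trivial quotient of the round sphere. Thus $\Theta\le\frac12\Theta_n<\frac2e$, a contradiction. So $n\ge4$, and by \eqref{eq:spheres} we have
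\begin{equation}\label{eq:theta}
\theta>\frac e3>\frac78\quad\textnormal{if } n=4,\qquad\qquad\theta>\sqrt{\frac2e}>\frac56\quad\textnormal{if } n\ge5.
\end{equation}
We claim $\mathcal N\ge1$. For $n\ge9$ this follows from \eqref{eq:N}, and for $4\le n\le8$ it is Lemma \ref{l:low}. By Lemma \ref{l:tensors}, there is an essential unstable eigentensor $h$ on $N$ with $\int_N\tr\,h=0$. So $N$ is not linearly stable.

Now pull $h$ back to $N\times\R^k$, where $f=\frac n2+\frac14|x|^2$. It is bounded and tangent to $N$, and it is parallel along $\R^k$. So it still satisfies $\Di_fh=0$, and it is an eigentensor of $L$ with the same eigenvalue. Since $\langle h,\Ric\rangle=\frac12\tr\,h$ has mean zero on $N$, it is $L^2_f$-orthogonal to $\Ric$ and to each $x^a\Ric$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ancient}]
By Theorem \ref{t:class}, $I:=\ind(L)\ge2$. So $D^2\nu$ is positive in some direction, and $\bar g$ is not a local maximum. By \eqref{eq:theta} we have $2\theta-1>\frac23$, so Theorem \ref{t:index} gives $I>\frac{n-3}6$. The family of ancient flows is the one in \cite[Theorem 1.3]{CL}.
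\end{proof}

\begin{remark}\label{r:examples}
We verify the two examples stated after Theorem \ref{t:index}. On $\Sp^p$ with $p\ge3$, the unstable eigentensors of $L$ are spanned by $g_{\Sp^p}$, with eigenvalue $1$, and by the Lie derivatives $x^ig_{\Sp^p}$, with eigenvalue $1-\frac{p}{2(p-1)}<\frac12$; see \cite{CHI,CL}. Eigentensors on $\mathbb{RP}^n$ lift to $\Sp^n$, so $\mathbb{RP}^n$ is linearly stable.

On $\Sp^p\times\Sp^q$ with $p,q\ge3$, the curvature term vanishes on mixed tensors, so $L\le0$ on them. By separation of variables, the unstable eigentensors are spanned by $g_{\Sp^p}$, $g_{\Sp^q}$ and their products with the $n+2$ coordinate functions $x^i,y^j$. Among these, $x^ig_{\Sp^p}$ and $y^jg_{\Sp^q}$ are Lie derivatives, and the others are divergence-free. Thus $\ind(L)=n+4$. Moreover, $\theta=\Theta_p\Theta_q/\Theta_{p+q}\to\sqrt{2/e}$ by \eqref{eq:spheres}.
\end{remark}

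\appendix

\section{Second variation of the entropy}\label{app:second}
In this section, we state the second variation formula of Cao--Hamilton--Ilmanen \cite{CHI} and Cao--Zhu \cite{CZ} in the form used above.

On a compact shrinker there is an $L^2_f$-orthogonal and $L$-invariant decomposition of the symmetric 2-tensors into three summands: the Lie derivatives of $\bar g$, the line spanned by $\Ric$, and
\[V=\Big\{h:\ \Di_fh=0,\ \int_M\langle h,\Ric\rangle\,e^{-f}\,d\Vol=0\Big\}.\]
We have $L\,\Ric=\Ric$. The first two summands lie in the null space of $D^2\nu$, and there is a constant $C>0$ such that
\[D^2\nu(\bar g)[h,h]=C\int_M\langle Lh,h\rangle\,e^{-f}\,d\Vol\qquad\textnormal{for } h\in V.\]
So the Morse index of $-\nu$ at $\bar g$ is $\ind(L)-1$.

\section{Low dimensions}\label{app:low}
The estimate \eqref{eq:N} suffices for Theorem \ref{t:class} only when $n\ge9$. In this section, we treat the remaining dimensions by enlarging the support of the test function.

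\begin{lemma}\label{l:low}
Let $(M^n,g)$ be closed with $\Ric\ge(n-1)g$. Suppose that either $n=4$ and $\theta\ge\frac78$, or $5\le n\le8$ and $\theta\ge\frac56$. Then $\sigma_1<2(n-1)$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{s:test} with $s=\frac12$. It suffices to show $Q_{2(n-1)}(y^2)>0$. Let $t=M_3/M_2$. Lemma \ref{l:recursion} with $k=3$ gives
\[(n+3)M_4\ge\tfrac{n+6}{2}M_3+\tfrac94M_2.\]
Substituting this into \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:low}
\frac{Q_{2(n-1)}(y^2)}{M_2}\ge\frac{n^2+3n-6}{n+3}\,t+\frac{3(n-3)}{2(n+3)}-2(n-1)M_2.
\end{equation}
By Lemma \ref{l:comparison}(1) and \eqref{eq:moments}, we have
\[M_2\le\frac1\theta\int\big(\cos r+\tfrac12\big)^2d\omega=\frac{n+5}{4\theta(n+1)}.\]

Next, we claim $t\ge\frac{n+7}{2(n+2)}$. This is clear if $t\ge1$. If $t<1$, then the Cauchy--Schwarz inequality $M_1M_3\ge M_2^2$ gives $M_1\ge M_2$. So Lemma \ref{l:recursion} with $k=2$ implies $(n+2)t\ge\frac{n+4}2+\frac32$, which is the claim.

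Combining these with \eqref{eq:low}, we see that $Q_{2(n-1)}(y^2)>0$ whenever
\[\theta>\frac{(n-1)(n+2)(n+3)(n+5)}{(n+1)(n^3+13n^2+12n-60)}.\]
For $n=4,5,6,7,8$, the right-hand side equals
\[\frac{567}{650},\qquad\frac{112}{135},\qquad\frac{165}{203},\qquad\frac{405}{502},\qquad\frac{1001}{1242},\]
respectively. The first number is less than $\frac78$, and the others are less than $\frac56$.
\end{proof}

\end{document}
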